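\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb C}\newcommand{\bQ}{\mathbb Q}\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}\newcommand{\bD}{\mathbb D}
\newcommand{\cO}{\mathcal O}\newcommand{\cX}{\mathcal X}\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}\newcommand{\wX}{\widetilde X}\newcommand{\oK}{\overline K}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\disc}{disc}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\dv}{div}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
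\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title[Invariant cycles and fibered $K$-trivial varieties]
{Integral invariant cycles and boundedness of fibered $K$-trivial varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of Engel, Filipazzi, Greer, Mauri and
Svaldi: the birational boundedness of irreducible Calabi--Yau varieties with an
abelian or symplectic fibration, and the finiteness of deformation classes of
Lagrangian-fibered primitive symplectic varieties. The main new step is an
invariant cycle theorem with bounded denominators, proved by a computation with
group cocycles. It replaces the theory of Tate--Shafarevich twists. The
Kuga--Satake construction is not needed either.
\end{abstract}

\maketitle

\section{Introduction}

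A $K$-trivial variety has no preferred polarization, and this is the basic
obstacle to placing such varieties in finitely many families. When the variety
is fibered, positivity in the horizontal directions can be pulled back from the
base. One is left with the following question.

\begin{question}
Does a fibered $K$-trivial $d$-fold carry a divisor which is big on the general
fiber, with fiber volume bounded in terms of $d$?
\end{question}

In general it does not, since the least degree of a multisection of an elliptic
K3 surface can be arbitrarily large. However, every elliptic K3 surface has an
integral \emph{cohomology class} of degree one on the fiber. We show that a
topological statement of this kind holds in all dimensions, and use it to
reprove the two main theorems of \cite{EFGMS}. The terminology is recalled in
\S\ref{sec:prelim}.

\begin{maintheorem}\label{thm:A}
Fix $d\geq 3$. The irreducible Calabi--Yau $d$-folds which admit a fibration
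whose general fiber is
\begin{enumerate}
\item[(AV)] an abelian variety, or
\item[(PS)] a primitive symplectic variety in a fixed locally trivial
deformation class,
\end{enumerate}
form a birationally bounded collection.
\end{maintheorem}

\begin{maintheorem}\label{thm:B}
In each dimension, only finitely many locally trivial deformation classes
contain a primitive symplectic variety with a Lagrangian fibration.
\end{maintheorem}

The proof first bounds the base, the period map and the monodromy. The monodromy
provides an invariant class of bounded degree on the fiber. For abelian fibers,
we extend a bounded multiple of this class to the total space. On a Calabi--Yau
variety the extension is algebraic. On a symplectic variety, a modification of it
becomes algebraic after a small deformation.

\subsection{Previous work}
Theorem \ref{thm:A} is due to Gross \cite{Gro} for elliptic threefolds, and to
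Birkar, Di Cerbo and Svaldi \cite{BDCS} for elliptic fibrations with a section.
Sawon \cite{Saw} proved Theorem \ref{thm:B} under additional hypotheses. We know
of no proof of the general statements other than that of \cite{EFGMS}.

\smallskip
{\bf Period maps.} From \cite{EFGMS} we take the plan of
\S\S\ref{sec:period}--\ref{sec:monodromy}: use Zarhin's trick \cite{Zar} to reach
a fixed period space, bound the base by \cite{BDCS}, bound the period map, and
recover a polarization from the monodromy. Modular forms enter the canonical
bundle formula in \cite{Fuj}. Our symplectic version of Zarhin's trick is a
relative of the lattice embeddings used for K3 surfaces in \cite{Cha,OS}.

\smallskip
{\bf Twists.} Sections 5--7 of \cite{EFGMS} compare an abelian fibration with its
Albanese fibration. They use Kulikov models, equivariant \'etale and analytic
Tate--Shafarevich groups, a $K$-trivial model of the Albanese fibration, and a
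constructibility theorem. We use none of these. The cocycle argument which
replaces them is in the spirit of the Kummer sequence in Ogg--Shafarevich theory
\cite{DG}, and of the parabolic cohomology in \cite{CZ}. Parabolic cohomology on a
general curve was recently used in \cite{FWZ} to bound $b_2$ of hyperk\"ahler
manifolds.

\smallskip
{\bf Polarized fibrations.} Once the fibers have a polarization of bounded degree,
general boundedness theorems are available \cite{Jia,JJZ,Zhu}. We do not quote
them. The case we need is proved directly in Proposition \ref{prop:rebuild},
which like those works proceeds through the moduli map. The use of reflections in
\S\ref{sec:A} follows \cite{Mar,LMP}. The idea of deforming until a class of
bounded degree becomes ample is from \cite{Huy}.

\subsection{Additional results}
The topological statement mentioned above is the following. It allows multiple
fibers and makes no assumption on $H^2(X,\cO_X)$.

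\begin{maintheorem}\label{thm:C}
For every $d$ there is an integer $N>0$ with the following property. Let
$f\colon X\to Y$ be an abelian fibration of a $K$-trivial $d$-fold over a
rationally connected base, with general fiber $F$. Let $\wX\to X$ be a resolution
which is an isomorphism over $X^\reg$. If $\theta\in H^2(F,\bZ)$ is monodromy
invariant, then $N\theta$ extends to a class in $H^2(\wX,\bZ)$.
\end{maintheorem}

The supplementary results of \cite{EFGMS}, such as effective b-semiampleness or
the passage from birational boundedness to boundedness, are neither used nor
reproved.

\subsection{Outline}
Section \ref{sec:prelim} fixes conventions and lists the quoted results on
boundedness and on symplectic varieties. Section \ref{sec:period} bounds the base
and the period map by a single norm estimate. Section \ref{sec:monodromy} bounds
the monodromy. Sections \ref{sec:C}, \ref{sec:A} and \ref{sec:B} prove Theorems
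\ref{thm:C}, \ref{thm:A} and \ref{thm:B}, in this order.

\section{Preliminary material}\label{sec:prelim}

\subsection{$K$-trivial varieties}
We work over $\bC$, with the definitions of \cite{EFGMS}.

\begin{definition}
A normal projective variety $X$ is \emph{$K$-trivial} if it has canonical
singularities and $K_X\sim 0$. It is \emph{irreducible Calabi--Yau} if, in
addition, no quasi-\'etale cover has a nonzero reflexive $p$-form with
$0<p<\dim X$. A $K$-trivial variety is \emph{primitive symplectic} if
$H^1(X,\cO_X)=0$ and its reflexive $2$-forms are spanned by a form $\sigma$ which
is symplectic on $X^\reg$. A \emph{fibration} $f\colon X\to Y$ is a surjective
morphism of normal projective varieties with connected fibers and
$0<\dim Y<\dim X$.
\end{definition}

A fibration of a primitive symplectic variety is Lagrangian with abelian general
fiber, and its base is a $\bQ$-factorial klt Fano variety of Picard number one
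\cite{Mat,Sch}.

\begin{lemma}\label{lem:rc}
Let $f\colon X\to Y$ be a fibration with general fiber $F$, where $X$ is primitive
symplectic, or irreducible Calabi--Yau of dimension at least $3$. Then $Y$ is
rationally connected, and the monodromy invariant classes in $H^2(F,\bQ)$ have
type $(1,1)$.
\end{lemma}

\begin{proof}
Klt Fano varieties are rationally connected \cite{Zha}. In the Calabi--Yau case,
suppose $Y$ is not. Then $X$ dominates a non-uniruled variety $Z$ with
$0<\dim Z<\dim X$ \cite{GHS}. By \cite[Thm.~14]{KL}, some quasi-\'etale cover of
$X$ is a product with a factor of dimension $\dim Z$. The volume form of that
factor gives a contradiction.

In both cases, holomorphic $2$-forms on a resolution of $X$ vanish on the general
fiber. The second claim thus follows from the global invariant cycle theorem
\cite[4.1.1]{Del71}.
\end{proof}

We will use the following consequence of the Gysin sequence. Let $Z^o$ be a dense
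open subset of a smooth variety $Z$. Every loop in the general part of a divisor
$D\subset Z\setminus Z^o$ is covered by a torus in $Z^o$, swept out by meridians
of $D$.
\begin{enumerate}
\item[(G)] A class in $H^2(Z^o,\bZ)$ which vanishes on all these tori extends to
$H^2(Z,\bZ)$.
\end{enumerate}
Indeed, removing a subset of codimension two does not change $H^2(Z,\bZ)$, so we
may assume that the boundary is a smooth divisor. The obstruction is then the
residue in $\bigoplus_D H^1(D,\bZ)$.

\subsection{Notions of boundedness}
A collection of quasi-projective varieties, or of finite diagrams of varieties and
rational maps, is \emph{bounded} if its members occur among the fibers of a family
of finite type. A collection of varieties is \emph{birationally bounded} if its
members are birational to those of a bounded collection. For integers, groups,
lattices and representations, \emph{bounded} means that finitely many values or
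isomorphism classes occur. We freely use three standard facts.
\begin{enumerate}
\item[(B1)] Subvarieties of bounded degree in a fixed projective space are
bounded. Boundedness is preserved by taking fiber products, images, irreducible
components and regular loci. A bounded quasi-finite map of reduced schemes is
finite \'etale over a bounded dense open set.
\item[(B2)] A bounded diagram of morphisms induces a bounded diagram of
fundamental groups. This includes the conjugacy classes of the meridians in a
bounded normal compactification. It also includes, up to conjugacy, the
homomorphism to $\pi_1(S)$ induced by a bounded morphism to a fixed variety $S$.
\item[(B3)] Finite \'etale covers of bounded degree of bounded varieties are
bounded.
\end{enumerate}
The first follows from the existence of Chow varieties, by spreading out from
geometric generic fibers and Noetherian induction. The other two follow in the same
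way from generic topological triviality \cite{Ver} and the Riemann existence
theorem.

We quote two boundedness theorems.

\begin{theorem}[{\cite[Thm.~1.5]{BDCS}}]\label{thm:bdcs}
Fix $l$ and $\dim Y$. The rationally connected projective varieties $Y$ which carry
a klt pair $(Y,B)$ with $l(K_Y+B)\sim 0$ are isomorphic in codimension one to the
members of a bounded collection of normal projective varieties.
\end{theorem}

\begin{theorem}[Birkar]\label{thm:birkar}
Given $n$ and $v$, there is an $m$ such that $mL$ is very ample for every ample Weil
divisor $L$ with $L^n\leq v$ on a $K$-trivial $n$-fold.
\end{theorem}

To obtain this form, use \cite[Cors.~1.4, 1.6]{Bir23} to replace $L$ by an effective
bounded multiple and to bound the variety together with the support of $L$. The
Cartier index of $L$ is then bounded \cite[Lem.~2.24]{Bir19}, and effective very
ampleness \cite{Kol} applies.

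\subsection{Symplectic varieties}
Let $Z$ be primitive symplectic of dimension $2n$, and scale $\sigma$ so that
$\int(\sigma\bar\sigma)^n=1$. Let $Z^t\to Z$ be a $\bQ$-factorial terminalization.
For (S1) and (S2), see \cite[\S\S4--6]{BL}.
\begin{enumerate}
\item[(S1)] The Hodge structure $H^2(Z)$ is pure. It carries a real quadratic form $q$
of signature $(3,b_2-3)$ with $x^{2n}=q(x)^n$, positive on ample classes and on the
plane spanned by $\operatorname{Re}\sigma$ and $\operatorname{Im}\sigma$. On
$(1,1)$-classes, $q(x)=c_n\int x^2(\sigma\bar\sigma)^{n-1}$, where $c_n>0$ depends
only on $n$. A positive multiple $\langle\, ,\rangle$ of $q$ is a primitive integral
form on $H^2(Z,\bZ)/\mathrm{tors}$. This is the \emph{BBF lattice}.
\item[(S2)] Locally trivial deformations preserve $q$ and admit simultaneous log
resolutions. The period map identifies the locally trivial Kuranishi space with the
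germ of the quadric $\{q=0\}$ at $[\sigma]$. A deformation is projective if it has a
rational $(1,1)$-class with $q>0$.
\item[(S3)] All small deformations of $Z^t$ are locally trivial \cite{Nam}. There is an
orthogonal splitting $H^2(Z^t,\bQ)=H^2(Z,\bQ)\oplus R$, where $R$ is negative definite
and is spanned by the duals of the extremal rays of $Z^t$ over $Z$. Deformations of
$Z^t$ which keep $R$ of type $(1,1)$ blow down to locally trivial deformations of $Z$
\cite[5.21, 5.22]{BL}.
\item[(S4)] If $E\subset Z^t$ is a prime divisor with $q(E)<0$, then the reflection in
$E$ preserves the BBF lattice of $Z^t$ \cite[Thm.~1.6]{LMP}.
\item[(S5)] If $b_2(Z^t)\geq5$, the primitive integral classes dual to the rays in (S3)
have square bounded in terms of the deformation class of $Z^t$
\cite[Props.~7.2, 7.4, 7.7]{LMP}.
\end{enumerate}
We need (S5) only in the last paragraph of the paper, for varieties which are not
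$\bQ$-factorial and terminal.

\begin{lemma}\label{lem:lt}
A flat projective family of primitive symplectic varieties over a variety is locally
trivial over a dense open set. Hence a bounded collection meets finitely many locally
trivial deformation classes.
\end{lemma}

\begin{proof}
After a dominant \'etale base change, a $\bQ$-factorial terminalization of the geometric
generic fiber spreads out to a family of $\bQ$-factorial terminalizations
\cite[12.1.10]{KM92}. The contracted curves spread out as well. Apply (S3), and then
Noetherian induction.
\end{proof}

\begin{lemma}\label{lem:q}
A birational map between $\bQ$-factorial terminal primitive symplectic varieties
preserves $q$ on divisor classes.
\end{lemma}

\begin{proof}
The map is an isomorphism in codimension one. Let $D$ and $D'$ be the pullbacks of a
divisor and of its transform to a common resolution. Then $D-D'$ is exceptional over
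both sides. By the projection formula, it pairs to zero with
$D(\sigma\bar\sigma)^{n-1}$ and with $D'(\sigma\bar\sigma)^{n-1}$. Now use (S1).
\end{proof}

\section{Period mappings and boundedness of the base}\label{sec:period}

\subsection{Two Zarhin tricks}
An \emph{admissible family} is a projective family over a smooth variety, which is
either smooth with abelian fibers of dimension $g$, or locally trivial with primitive
symplectic fibers of dimension $2n$, together with a flat integral ample class $h$. We
do not require a section. Let $V$ denote the local system $H_1(F,\bZ)$ in the first
case, and the local system of BBF lattices in the second. We use the same letter for a
local system and for its fiber.

\begin{lemma}\label{lem:zarhin}
To an admissible family one can attach, compatibly with base change, a polarized
integral variation of Hodge structure $W$ such that:
\begin{enumerate}
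\item[(AV)] $W_\bQ=V_\bQ^{\oplus 8}$, and $W$ is principally polarized;
\item[(PS)] $W$ contains $h^\perp\subset V$ primitively, with constant orthogonal
complement of type $(1,1)$. It has signature $(2,b_2+1)$, and $|\disc W|=|\disc V|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(AV) This is \cite{Zar}. Let $V^\sharp\supset V$ be the dual lattice for the alternating
form $h$, and let $\delta=[V^\sharp:V]$. Writing $\delta-1$ as a sum of four squares
gives an integral $4\times4$ matrix $Q$ with $Q^TQ=(\delta-1)\mathrm{Id}$. Put
\[W=V^{\oplus8}+\{(x,Qx):x\in (V^\sharp)^{\oplus4}\}.\]
The form $h^{\oplus 8}$ is integral on $W$. It is unimodular because
$[W:V^{\oplus8}]=\delta^4$.

(PS) Let $I=\bZ^5$ with the form $-\sum x_i^2$, viewed as a constant variation of type
$(1,1)$. By the four squares theorem there is a vector $e\in I$ with first coordinate
$1$ and $\langle e,e\rangle=-\langle h,h\rangle$. Then $w=h+e\in V\oplus I$ is flat and
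isotropic. Put $W=w^\perp/w$. The vector $w$ and the first basis vector of $I$ span a
unimodular plane, whose orthogonal complement is isometric to $W$. This gives the
signature and the discriminant. Finally $W_\bQ=h^\perp_\bQ\oplus e^\perp_\bQ$, and
$h^\perp$ is primitive in $W$ because $e$ is primitive in $I$.

We fix $Q$ and $e$ once for each value of $\delta$ and of $\langle h,h\rangle$.
\end{proof}

There are finitely many lattices of given rank and discriminant. So the lattice $W$ is
bounded once $g$, or the BBF lattice, is bounded. Let $\Gamma$ be its isometry group and
$\bD$ its period domain; in the symplectic case we take both components. Let $\lambda$
be the Hodge line bundle on $\bD$, with the Hodge metric. The following statement
combines \cite{BB}, \cite{Bor} and \cite[Thm.~3.1, Prop.~3.4]{Mum}.

\begin{theorem}\label{thm:bb}
For $k$ sufficiently divisible, there are $\Gamma$-invariant sections
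$\varphi_0,\dots,\varphi_r$ of $\lambda^{k}$ which embed the Baily--Borel
compactification of $\Gamma\backslash\bD$ in $\bP^r$. The period map
$\Phi\colon T\to\Gamma\backslash\bD$ of a variation on a smooth variety $T$ is algebraic.
Near a general point of a divisor $\{t=0\}$ on any smooth birational model of $T$, the
function $\sum\|\Phi^*\varphi_i\|^2$ lies between two powers of $|\log|t||$.
\end{theorem}

\subsection{Modular forms as anticanonical sections}
Until the end of \S\ref{sec:A}, $f\colon X\to Y$ is a fibration of a $K$-trivial
$d$-fold over a rationally connected base. Its general fiber $F$ is abelian, or
primitive symplectic in a fixed locally trivial deformation class. All bounds depend
only on $d$ and on this class. Let $\Omega$ be a volume form on $X$, and let $K=\bC(Y)$.

A \emph{model} of $f$ is an admissible family over a dense open set
$Y^o\subset Y^\reg$ which is birational to $X$ over $Y$. In the symplectic case we
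consider only models with bounded BBF lattice. By Lemma \ref{lem:lt}, $f$ restricts to a
model $X^o\to Y^o$. This is the only model used before \S\ref{sec:A}.

\begin{proposition}\label{prop:forms}
Let $\Phi$ be the period map of the variation $W$ of a model. There are a bounded integer
$l\geq2$ and sections $s_i\in H^0(Y,-lK_Y)$ with $\Phi=[s_0:\dots:s_r]$, such that:
\begin{enumerate}
\item $(Y,\frac1l\Theta)$ is klt, where $\Theta$ is the divisor of a general linear
combination of the $s_i$;
\item for every prime divisor $P\subset Y$, the components of $f^*P$ which dominate $P$
have multiplicity at most $l$;
\item if some $s_i$ does not vanish along $P=\{t=0\}$, then $\ord_E(\Omega/t)\geq-1$ for
every divisor $E$ over $X$ which dominates $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\omega$ be the line bundle of fiberwise volume forms on $Y^o$, with its $L^2$
metric. We have $\Phi^*\lambda=\omega^8$ in the abelian case, and
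$(\Phi^*\lambda)^n=\omega$ in the symplectic case. Both are isometries up to a constant,
by Lemma \ref{lem:zarhin} and (S1). So $\Phi^*\lambda^k=\omega^l$ for suitable bounded
$k$ and $l\geq 2$. The form $\Omega$ identifies $\omega$ with $\cO(-K_{Y^o})$. Put
$s_i=\Phi^*\varphi_i$.

Let $y$ be local coordinates on a smooth birational model of $Y$. Write
\[s_i=a_i\,(\Omega/dy)^{l},\qquad \nu(y)=\int_{X_y}|\Omega/dy|^2 .\]
By Theorem \ref{thm:bb}, near a general point of any divisor $P=\{t=0\}$ we have
\begin{equation}\label{eq:norm}
|\log|t||^{-C}\ \leq\ \nu^{\,l}\sum|a_i|^2\ \leq\ |\log|t||^{C}
\end{equation}
for some constant $C$.

First let $P\subset Y$, and let $D\subset X$ be a component of $f^*P$ of multiplicity $m$
which dominates $P$. At a general point of $D$, the form $\Omega$ does not vanish, and
$f$ is given in coordinates by $t=x_1^m$, $y_2=x_2$, $y_3=x_3$, and so on. Integrating
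over this chart alone gives $\nu\geq c\,|t|^{2/m-2}$ with $c>0$. By \eqref{eq:norm}, each
$a_i$ extends holomorphically across the general point of $P$, and
\begin{equation}\label{eq:mult}
\ord_P a_i\geq l(1-1/m).
\end{equation}
By normality and GAGA, $s_i\in H^0(Y,-lK_Y)$.

Now let $P$ be any divisor over $Y$, and put $b_P=\min_i\ord_Pa_i$. By \eqref{eq:norm},
$\nu$ equals $|t|^{-2b_P/l}$ up to powers of the logarithm. For small $\epsilon>0$, the
density $|t|^{-2\epsilon}|\Omega|^2$ is integrable near the compact fiber over a general
point of $P$, in a suitable resolution of $X$. By Fubini's theorem
$|t|^{-2\epsilon}\nu$ is locally integrable, so $b_P<l$. On a log resolution of the
linear system, the crepant boundary of $(Y,\frac1l\Theta)$ is $\frac1l\sum b_PP$ plus
$\frac1l$ times a general member of a free system. This proves (1). The inequalities
$b_P\leq l-1$ and \eqref{eq:mult} give (2).

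If $b_P=0$, then $|t|^{-2c}\nu$ is locally integrable for all $c<1$. Hence
$1+\ord_E\Omega>c\ord_Et$ for all $c<1$, which is (3).
\end{proof}

By (1) and Theorem \ref{thm:bdcs}, $Y$ is isomorphic in codimension one to a bounded
normal projective variety. \emph{We replace $Y$ by this variety.} The map $f$ may become
rational, but the sections $s_i$ and statements (2) and (3) are unaffected.

\begin{corollary}\label{cor:U}
For any model there is a bounded dense open set $U\subset Y^\reg$ such that
$\Phi\colon U\to\Gamma\backslash\bD$ is a bounded morphism, and the conclusion of
Proposition \ref{prop:forms}(3) holds for all $P$ meeting $U$.
\end{corollary}

\begin{proof}
Say $s_0\neq0$. The divisor $\dv(s_0)\sim-lK_Y$ has bounded degree. Hence so do the graphs
of the functions $s_i/s_0$, and $\Phi$ is bounded. Remove from $Y^\reg$ the support of
$\dv(s_0)$ and the preimage of the Baily--Borel boundary.
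\end{proof}

We shrink $Y^o$ so that $Y^o\subset U$. We never claim that $Y^o$ is bounded.

\section{Boundedness of the monodromy}\label{sec:monodromy}

\subsection{Ramification over $U$}
The period map does not see twists by finite groups of automorphisms of the fiber. The
next lemma prevents such twists from ramifying over $U$. We will use it twice.

\begin{lemma}\label{lem:inertia}
Let $P=\{t=0\}$ be a prime divisor meeting $U$, and let $K'/K$ be a finite Galois
extension. Let $P'$ be a prime above $P$, with valuation ring $\cO'$ and inertia group
$J$. Suppose that $X_{K'}$ is birational to the generic fiber of a flat projective
$\cO'$-scheme $\cX$ whose geometric fibers are $K$-trivial. Then $J$, acting birationally
on $\cX$ through $X_{K'}$, preserves the special fiber $\cX_0$ and acts trivially on it.
\end{lemma}

\begin{proof}
When a divisorial valuation is extended to a finite field extension, the number
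$1+\ord(\Omega/t)$ is multiplied by the ramification index. So $\Omega/t$ has at most a
simple pole along $\cX_0$, by Corollary \ref{cor:U}. It has no zeros or poles on the
generic fiber, which is $K$-trivial. The pair $(\cX,\cX_0)$ is plt by inversion of
adjunction \cite[Thm.~5.50]{KM98}. Hence $\cX_0$ is the only divisor over $\cX$ along
which $\Omega/t$ can have a pole.

Let $D\subset X$ be a component of $f^*P$ which dominates $P$. Since $\ord_D\Omega=0$, the
form $\Omega/t$ has a pole along $D$. This pole is simple, so $\ord_Dt=1$. Extend $D$ to a
valuation of the function field of $X_{K'}$ lying over $P'$. The extension is a pole of
$\Omega/t$, so it is $\cX_0$. Since $\ord_{\cX_0}t=|J|$, the ramification index of $\cX_0$
over $D$ is $|J|$. The inertia group of $\cX_0$ is contained in $J$ and has this order, so
it equals $J$.
\end{proof}

Let $S=\Gamma(3)\backslash\bD$, where $\Gamma(3)$ is the torsion-free congruence subgroup
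of level three. It is finite over $\Gamma\backslash\bD$ and carries a tautological local
system.

\begin{proposition}\label{prop:monodromy}
If $F$ is abelian, then $V$ extends to a local system on $U$. The datum consisting of
$\pi_1(U)$, the meridians of the divisors in $Y\setminus U$, and the $\pi_1(U)$-module $V$
is bounded.
\end{proposition}

\begin{proof}
Let $A$ be the Albanese variety of $X_K$, and let $P$ be a prime divisor meeting $U$. The
period map sends the general point of $P$ to $\Gamma\backslash\bD$, so the monodromy of
$W$ around $P$ is finite. The same then holds for $V$. Choose a finite Galois extension
$K'/K$ which kills this monodromy and over which $X_K$ has a point. By the
N\'eron--Ogg--Shafarevich criterion, $X_{K'}\simeq A_{K'}$ extends to an abelian scheme
$\cX$ over $\cO'$. The actions of $J$ on $\cX$ defined by $X_K$ and by $A$ differ by
translations. On $\cX_0$ the first is trivial by Lemma \ref{lem:inertia}, and the second
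fixes the origin. So the second is also trivial on $\cX_0$. Torsion points specialize
injectively, so $V$ has trivial monodromy around $P$. Thus $V$ and $W$ extend to $U$.

Let $U_1\to U$ be the minimal Galois cover which trivializes $W/3W$. It is bounded by (B3).
The period map lifts to a morphism $U_1\to S$, and $W|_{U_1}$ is the pullback of the
tautological local system. This lift is bounded, since its graph is a component of
$U_1\times_{\Gamma\backslash\bD}S$. By (B2), the group $\pi_1(U)$, its meridians, its
subgroup $\pi_1(U_1)$ and the $\pi_1(U_1)$-module $W$ are jointly bounded.

The representation $V_\bQ$ is semisimple \cite[4.2.6]{Del71}, and it embeds in the
representation of $\pi_1(U)$ induced from $W_\bQ|_{U_1}$. This leaves finitely many
possibilities for $V_\bQ$. By the Jordan--Zassenhaus theorem \cite[0.3]{Del87}, a
semisimple rational representation contains finitely many invariant lattices up to
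isomorphism.
\end{proof}

\subsection{Invariant classes of bounded degree}

\begin{proposition}\label{prop:class}
Suppose that the invariant classes in $H^2(F,\bQ)$ have type $(1,1)$. Then there is an
invariant integral class $\theta$ on $F$, with $\theta^{\dim F}$ bounded, such that:
\begin{enumerate}
\item[(AV)] $\theta$ is ample;
\item[(PS)] $q(\theta)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(AV) In the real vector space of invariant alternating forms on $V$, the nondegenerate
forms make up finitely many connected open cones. Choose an integral point in each cone.
These choices depend only on the module $V$, so their Pfaffians are bounded. By hypothesis
all invariant forms correspond to Hermitian forms, whose signature is constant on each
cone. Take for $\theta$ the chosen point in the cone which contains $h$.

(PS) Let $Y_1\to Y^o$ be the minimal Galois cover which trivializes $W/3W$. Its degree $a$
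is bounded. It dominates a component $Z$ of the bounded variety
$U\times_{\Gamma\backslash\bD}S$, with degree at most $a$. So the monodromy group of $W$ on
$Y_1$ has index at most $a$ in the monodromy group on $Z^\reg$. The latter is finitely
generated, and is bounded up to conjugacy in $\Gamma$ by (B2). Hence the former is also
bounded up to conjugacy.

Write $G=\pi_1(Y_1)$. It follows that the lattice $T=(W^G)^\perp\subset W$ is bounded. It is
nondegenerate, by semisimplicity. By Lemma \ref{lem:zarhin}, $T$ is also the orthogonal
complement of $V^G$ in $V$. Therefore $|\disc V^G|\leq|\disc T|\,|\disc V|$ is bounded.

Let $V_0\subset V^G$ be the invariants of the full monodromy. Averaging over the Galois
group of $Y_1\to Y^o$ shows that $aV^G\subset V_0\oplus (V_0^\perp\cap V^G)$. So
$\disc V_0$ is bounded, and hence so is the lattice $V_0$. It contains $h$, so it contains
a vector $\theta$ of bounded positive square. The deformation class of $F$ is fixed, so
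$\theta^{2n}$ is bounded.
\end{proof}

\section{Integral invariant cycles}\label{sec:C}

In this section $F$ is abelian, and $X^o\subset\wX$ is as in Theorem \ref{thm:C}. A cocycle
$c$ of a fundamental group, with values in a module $M$, is \emph{parabolic} at a loop
$\gamma$ if $c(\gamma)\in(\gamma-1)M$. This says that the cohomology class of $c$ vanishes
on $\gamma$, so it depends only on the conjugacy class of $\gamma$. We say that $c$ is
parabolic along a divisor $D$ if it is parabolic at a meridian $\gamma_D$.

\begin{lemma}\label{lem:purity}
Suppose that $\xi\in H^1(U,V_\bQ)$ is parabolic along every divisor in $Y\setminus U$. Then
its pullback to any smooth curve $C\to U$ is parabolic at every puncture of $C$.
\end{lemma}

\begin{proof}
Since $V$ has weight $-1$, the groups $H^1(-,V_\bQ)$ of smooth varieties over $U$ carry
functorial mixed Hodge structures of weights $\geq0$. On a curve, the classes of weight $0$
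are exactly those which are parabolic at all punctures \cite{Zuc,PS}.

Let $C_0$ be the intersection of $U$ with a general complete intersection curve in $Y$. The
loops around its punctures are meridians of divisors in $Y\setminus U$, so $\xi|_{C_0}$ has
weight $0$. The map $\pi_1(C_0)\to\pi_1(U)$ is surjective by the Lefschetz theorem
\cite{GM}, so restriction to $C_0$ is injective on $H^1$. By strictness, $\xi$ has weight
$0$. Hence so does its pullback to $C$.
\end{proof}

\begin{proposition}\label{prop:cocycle}
There are a bounded integer $N>0$ and a cocycle $u\colon\pi_1(X^o)\to V$ with the following
properties. It restricts to multiplication by $N$ on $\pi_1(F)=V$. As a cocycle with values
in $V_\bQ$, it is parabolic along every divisor $D\subset\wX\setminus X^o$.
\end{proposition}

\begin{proof}
We may shrink $Y^o$.

\smallskip
{\bf Step 1: a rational cocycle.} Let $A\to Y^o$ be the abelian scheme under which $X^o$ is
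a torsor. Choose a finite \'etale multisection of $X^o$, of some degree $e$. We have no
control on $e$. Define $\psi\colon X^o\to A$ by $x\mapsto\sum_{i=1}^e(x-x_i)$, where the
$x_i$ are the points of the multisection in the fiber of $x$. The zero section gives
$\pi_1(A)=V\rtimes\pi_1(Y^o)$. Let
\[c\colon\pi_1(X^o)\to V_\bQ\]
be $1/e$ times the $V$-component of $\psi_*$. It is a cocycle, and it is the identity on
$\pi_1(F)$.

We claim that $c$ is parabolic along every $D$. Take a curve transverse to $D$ at a general
point. Over the punctured curve, $\psi$ is a section of the pullback of $A$. A multiple of
this section extends to the identity component of the N\'eron model. Near the puncture, that
multiple is the exponential of a section of the Lie algebra, so it is homotopic to the zero
section. This proves the claim.

\smallskip
{\bf Step 2: reduction modulo $V$.} Since $c(\pi_1(F))\subset V$, the reduction of $c$
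descends to a cocycle $\tau\colon\pi_1(Y^o)\to V_\bQ/V$. Let $P\subset Y\setminus Y^o$ be a
prime divisor, and let $D$ be a component of $f^*P$ of multiplicity $m$ which dominates $P$.
Then $\gamma_D$ maps to $\gamma_P^m$. Modulo $(\gamma_P-1)(V_\bQ/V)$, Step 1 gives
\[m\,\tau(\gamma_P)\equiv(1+\gamma_P+\dots+\gamma_P^{m-1})\,\tau(\gamma_P)
=\tau(\gamma_P^m)\equiv0 .\]
We have $m\leq l$ by Proposition \ref{prop:forms}(2). So $l!\,\tau$ is parabolic along every
$P$. If $P$ meets $U$, then $\gamma_P$ acts trivially on $V$, and this says that
$l!\,\tau$ vanishes on all conjugates of $\gamma_P$. These conjugates generate the kernel of
$\pi_1(Y^o)\to\pi_1(U)$. Thus $l!\,\tau$ is a cocycle of $\pi_1(U)$, parabolic along the
divisors in $Y\setminus U$.

\smallskip
{\bf Step 3: lifting.} Fix a finite presentation of $\pi_1(U)$. For an abelian group $B$,
consider the cocycles $\xi\colon\pi_1(U)\to V\otimes B$ together with elements
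$v_P\in V\otimes B$ such that $\xi(\gamma_P)=(\gamma_P-1)v_P$ for each divisor
$P\subset Y\setminus U$. They are the solutions in $B$ of a finite homogeneous linear system
with integer coefficients, which does not depend on $B$. By Proposition
\ref{prop:monodromy}, we may take this system from a finite list. Let $\delta$ be the product
of its nonzero elementary divisors. By the Smith normal form, $\delta$ times any solution in
$\bQ/\bZ$ lifts to a solution in $\bQ$.

Put $N=\delta\cdot l!$. Then $N\tau$ lifts to a cocycle $\xi\colon\pi_1(U)\to V_\bQ$ which is
parabolic along the divisors in $Y\setminus U$. The cocycle
\[u=Nc-f^*\xi\]
takes values in $V$, and is multiplication by $N$ on $\pi_1(F)$. It is parabolic along every
$D$, by Step 1 and by Lemma \ref{lem:purity} applied to a curve transverse to $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
View $\theta$ as an invariant alternating form on $V$, and $u$ as a class in
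$H^1(X^o,f^*V)$. The class
\[\alpha=\theta(u\cup u)\in H^2(X^o,\bZ)\]
restricts to $2N^2\theta$ on $F$. Consider a torus as in (G), with fundamental group
$\bZ\gamma_D\oplus\bZ$. Rationally, $u$ vanishes on $\gamma_D$. By the
inflation--restriction sequence, its restriction to the torus comes from
$H^1(\bZ,V_\bQ^{\gamma_D})$. So the restriction of $\alpha$ comes from $H^2(\bZ,\bQ)=0$. By
(G), $\alpha$ extends to $\wX$. A common multiple of the finitely many values of $2N^2$ is
the required integer.
\end{proof}

\section{Birational boundedness of the total space}\label{sec:A}

\subsection{Polarizing the generic fiber}

\begin{proposition}\label{prop:polarize}
Let $f$ be as in Theorem \ref{thm:A}. Then $X_K$ is birational over $K$ to a variety $F'$
such that $F'_{\oK}$ is abelian or primitive symplectic, and carries a very ample line bundle
$L$ of bounded degree whose isomorphism class is Galois invariant.
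\end{proposition}

\begin{proof}
Take $\theta$ from Lemma \ref{lem:rc} and Proposition \ref{prop:class}.

(AV) By Theorem \ref{thm:C}, $N\theta$ extends to an integral class on $\wX$. This is the
class of a line bundle, because $H^2(\wX,\cO)=0$. Its cube is very ample on $X_K$.

(PS) Here $\theta$ is already algebraic on $X_{\oK}$. It need not be movable, so its volume
may exceed $\theta^{2n}$. We correct this by reflections. Identify $\oK$ abstractly with
$\bC$, and let $Z$ be a $\bQ$-factorial terminalization of $X_{\oK}$, with an ample class
$h$. The group $\Gal(\oK/K)$ acts on $Z$ by semilinear isomorphisms in codimension one. It
preserves $q$ on divisor classes, by Lemma \ref{lem:q} and because conjugation preserves
intersection numbers.

Consider the Galois invariant Cartier classes $x\in N^1(Z)_\bQ$ with $q(x)=q(\theta)$ and
$q(x,h)>0$. The pullback of $\theta$ or of $-\theta$ is one. Choose $x$ with $q(x,h)$
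minimal.

\smallskip
{\bf Step 1: $q(x,E_1)\geq0$ for every prime divisor $E_1$.} Suppose not. Let
$E=E_1+\dots+E_s$ be the sum of the Galois conjugates of $E_1$. The effective divisors $E_i$
and $E$ pair negatively with $x$, so they have negative square by the Hodge index theorem.
The reflections $\rho_i$ in the $E_i$ are integral by (S4). For $j\neq1$, the rational number
$n_j=-2q(E_1,E_j)/q(E_1)$ is nonnegative by (S1). It is an integer, because $\rho_1\rho_j$ has
trace $b_2(Z)-4+n_j^2$. Put $\kappa=\sum_{j\neq1}n_j$. Then
$q(E)=s\,q(E_1)(1-\kappa/2)<0$, so $\kappa\in\{0,1\}$. The reflection of $x$ in $E$ is
\[x-\frac{2q(x,E)}{q(E)}\,E\ =\ x-\frac{2}{2-\kappa}\sum_i(x-\rho_ix).\]
It is an invariant Cartier class in the positive cone, with the same square as $x$ and smaller
pairing with $h$. This is a contradiction.

\smallskip
{\bf Step 2: $x$ is big, of volume $\theta^{2n}$.} Suppose that $x_t=x+th$ is big, with
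$t\geq0$ rational. Run the $x_t$-MMP \cite{BCHM}. Flops preserve $q$ by Lemma \ref{lem:q}. If
$p$ were the first divisorial contraction, with exceptional divisor $E$, then
$x_t=p^*p_*x_t+aE$ with $a>0$. Here $E$ is orthogonal to all pullbacks and has negative
square. So $q(x_t,E)<0$, contrary to Step 1. Hence the MMP consists of flops, and
$\vol(x_t)=q(x_t)^n\geq q(x)^n>0$. The volume is continuous and vanishes on the boundary of
the big cone. So $x_t$ is big for all $t\geq0$, and $\vol(x)=q(x)^n=\theta^{2n}$.

\smallskip
{\bf Step 3: descent.} The ample model of $x$ is primitive symplectic. Numerical and
$\bQ$-linear equivalence agree on $Z$, so the Galois group acts regularly on this model. It
therefore descends to a variety $F'$ over $K$. By Theorem \ref{thm:birkar}, a bounded multiple
of the image of $x$ is represented by a very ample line bundle. Its isomorphism class is
invariant up to torsion. The torsion of the Picard group is bounded, since $F'_{\oK}$ is
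bounded and has $H^1(\cO)=0$. So a bounded power is invariant.
\end{proof}

\subsection{Recovering the fibration from its periods}

\begin{proposition}\label{prop:rebuild}
If $X_K$ is birational to a variety $F'$ as in Proposition \ref{prop:polarize}, then $X$ is
birationally bounded.
\end{proposition}

\begin{proof}
{\bf Step 1: a slice.} We may fix $h^0(L)=m+1$, since the degree is bounded. Let $\cH$ be the
constructible subset of the Hilbert scheme of $\bP^m$ which parametrizes abelian,
respectively primitive symplectic, varieties of the given dimension and degree, embedded by a
complete linear system. The group $\PGL_{m+1}$ acts on $\cH$. The stabilizers are finite,
because these varieties are not uniruled.

By Rosenlicht's theorem on generic quotients and Noetherian induction, there are finitely many
smooth subvarieties $M\subset\cH$ whose union meets every orbit in a finite nonempty set. By
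subdividing, we arrange that over each $M$ the stabilizers form a finite \'etale group scheme
and the universal family $\cU$ is admissible (Lemma \ref{lem:lt}).

The period map $\Psi\colon M\to\Gamma\backslash\bD$ of $\cU$ is quasi-finite. Indeed, along a
small arc in a fiber of $\Psi$, the Hodge structure on $V$ is constant. So the varieties along
the arc are isomorphic, compatibly with $c_1(\cO(1))$; in the symplectic case this is (S2). The
line bundles $\cO(1)$ then agree up to translation in the abelian case, and agree in the
symplectic case because $H^1(\cO)=0$. So the arc lies in one orbit, and is constant.

\smallskip
{\bf Step 2: a finite Galois set.} Let $\Sigma$ be the set of pairs $(\mu,\iota)$, where
$\mu\in M(\oK)$ and $\iota\colon F'_{\oK}\to\cU_\mu$ is an isomorphism with
$\iota^*\cO(1)\simeq L$. Choose $M$ so that $\Sigma\neq\emptyset$. The set $\Sigma$ is a fiber
of the quasi-finite map $\PGL_{m+1}\times M\to\cH$, so its size is bounded. The Galois group
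acts on $\Sigma$. Let $K'/K$ be the Galois extension cut out by this action. It has bounded
degree.

The pair $(F',L)$ spreads out to a model of $f$. Its BBF lattice, in the symplectic case, is
that of $\cU$. Let $\Phi\colon U\to\Gamma\backslash\bD$ be given by Corollary \ref{cor:U} for
this model. Every $\mu$ occurring in $\Sigma$ satisfies $\Psi\circ\mu=\Phi$. So it is a
$K'$-point of $Z=(U\times_{\Gamma\backslash\bD}M)_{\mathrm{red}}$, which is bounded and
quasi-finite over $U$. Shrink $U$, keeping it bounded, so that $Z\to U$ is finite \'etale.

\smallskip
{\bf Step 3: $K'/K$ is unramified over $U$.} Take $P$, $\cO'$ and $J$ as in Lemma
\ref{lem:inertia}, and let $(\mu,\iota)\in\Sigma$. Since $Z\to U$ is finite \'etale, $\mu$
extends to an $\cO'$-point of $M$ which is fixed by $J$. So each $\gamma\in J$ sends $\iota$ to
$a_\gamma\circ\iota$, where $a_\gamma$ lies in the stabilizer of $\mu$. The stabilizer is finite
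\'etale, so $a_\gamma$ extends over $\cO'$. By Lemma \ref{lem:inertia}, applied to
$\cX=\mu^*\cU$, it is the identity on the special fiber. By \'etaleness, $a_\gamma=1$. Thus $J$
acts trivially on $\Sigma$, and so $J=1$.

\smallskip
{\bf Step 4: descent.} By purity of the branch locus and (B3), $K'$ is the function field of a
bounded \'etale Galois cover $U'\to U$. Let $G$ be its group, and fix $(\mu,\iota)\in\Sigma$.
The map $\mu\colon U'\to M$ and the deck transformations are bounded, since their graphs are
components of $U'\times_UZ$ and of $U'\times_UU'$. So $\cX=\mu^*\cU$ is bounded.

Through $\iota$, an element $\gamma\in G$ acts on $\cX$ by $(y,z)\mapsto(\gamma y,a(y)z)$. Here
$a$ is a rational section of
\[\{(y,a)\in U'\times\PGL_{m+1}:a\cdot\mu(y)=\mu(\gamma y)\}\longrightarrow U'.\]
This map is bounded and quasi-finite, so its rational sections are bounded. Hence the map
$\cX\dashrightarrow\operatorname{Sym}^{|G|}\cX$ which sends a point to its orbit is bounded. Its
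image is birational to $\cX/G$, and thus to $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:rc}, the standing assumptions of \S\ref{sec:period} hold. Combine
Propositions \ref{prop:polarize} and \ref{prop:rebuild}.
\end{proof}

\section{Lagrangian fibrations}\label{sec:B}

For a primitive symplectic variety $X$ of dimension $2n$, let $\Lambda(X)\subset H^2(X,\bQ)$ be
the set of classes whose restriction to $X^\reg$ is integral. This restriction is injective by
the negativity lemma, so $\Lambda(X)$ is a lattice. It is constant in locally trivial families,
by (S2).

An ample class $x\in\Lambda(X)$ is the class of a Weil divisor. Indeed, by (G), an integral lift
of $x|_{X^\reg}$ extends to a resolution. The extension differs from $x$ by a rational
combination of exceptional divisors. So it is the class of a divisor, which we push forward to
$X$.

\begin{lemma}\label{lem:deform}
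Fix $n$ and $C>0$. Consider the primitive symplectic $2n$-folds $X$ for which there are
$\alpha,\ell\in\Lambda(X)$ such that $\ell$ has type $(1,1)$, $q(\ell)=0$ and
$0<|q(\alpha,\ell)|\leq C$. They lie in finitely many locally trivial deformation classes.
\end{lemma}

\begin{proof}
The form $q$ is not zero on $\ell^\perp$, which contains $\operatorname{Re}\sigma$. Choose
$v\in\Lambda(X)\cap\ell^\perp$ with $q(v)\neq0$. For integers $j$ and $k$ we have
\[q(\alpha+jv+k\ell)=q(\alpha+jv)+2k\,q(\alpha,\ell).\]
So for each $j$ there is an integer $k_j$ such that $\beta_j=\alpha+jv+k_j\ell$ satisfies
$0<q(\beta_j)\leq2C$. The number $|k_j|$ grows quadratically in $j$. Hence $\beta_j/k_j\to\ell$.

Let $h$ be an ample class. The quadric $\{q=0\}$ and the hyperplanes $h^\perp$ and $\ell^\perp$
meet transversally at $[\sigma]$, because $\sigma$, $h$ and $\ell$ are linearly independent. So
for large $j$, the quadric meets $h^\perp\cap\beta_j^\perp$ arbitrarily close to $[\sigma]$.
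Using (S2), deform $X$ inside $h^\perp$ to such a point, and then to a nearby very general period
in $\beta_j^\perp$. All varieties along the way are projective. On the last one, the rational
$(1,1)$-classes are the multiples of $\beta_j$. So $\pm\beta_j$ is the class of an ample Weil
divisor, of volume at most $(2C)^n$. Conclude by Theorem \ref{thm:birkar} and Lemma
\ref{lem:lt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $f\colon X\to Y$ be a Lagrangian fibration with $\dim X=2n$. By Lemma \ref{lem:rc}, the
results of \S\S\ref{sec:period}--\ref{sec:C} apply to it. The base is $\bQ$-factorial of Picard
number one, so it is isomorphic to the bounded variety which replaced it in \S\ref{sec:period}.
Let $H$ be a very ample divisor on $Y$ with $H^n$ bounded, and put $\ell=f^*H$. Then $q(\ell)=0$.

Suppose first that $X$ is $\bQ$-factorial. Take $\theta$ from Proposition \ref{prop:class}, and
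extend $N\theta$ to an integral class on $\wX$ by Theorem \ref{thm:C}. The space $H^2(\wX,\bQ)$
is the direct sum of $H^2(X,\bQ)$ and the span of the exceptional divisors
\cite[12.1.6]{KM92}. Projecting to the first summand gives $\alpha\in\Lambda(X)$ with
$\alpha|_F=N\theta$. Comparing the coefficients of $s^n$ in
$(\alpha+s\ell)^{2n}=q(\alpha+s\ell)^n$, we get
\[2^n\,q(\alpha,\ell)^n=\binom{2n}{n}\,\alpha^n\ell^n
=\binom{2n}{n}\,N^n\,\theta^n\,H^n .\]
The right side is positive and bounded, so Lemma \ref{lem:deform} applies.

In general, let $X^t\to X$ be a $\bQ$-factorial terminalization. The previous paragraph gives a
class $\alpha\in\Lambda(X^t)$, and shows that $X^t$ lies in finitely many deformation classes.
Write $H^2(X^t,\bQ)=H^2(X,\bQ)\oplus R$ as in (S3). We may assume $R\neq0$, and then
$b_2(X^t)>b_2(X)\geq4$. By (S5), the negative definite space $R$ has a basis of integral classes
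of bounded square, and thus with bounded Gram matrix. So the projection of $\alpha$ to
$R^\perp=H^2(X,\bQ)$ has a bounded multiple in $\Lambda(X^t)\cap H^2(X,\bQ)\subset\Lambda(X)$.
The projection does not change $q(\alpha,\ell)$, because $\ell\in R^\perp$. Lemma
\ref{lem:deform} now applies to $X$.
\end{proof}

\begin{thebibliography}{EFGMS}

\bibitem[BB]{BB} W.~Baily and A.~Borel, \emph{Compactification of arithmetic quotients of bounded symmetric domains}, Ann. of Math. 84 (1966).

\bibitem[BL]{BL} B.~Bakker and C.~Lehn, \emph{The global moduli theory of symplectic varieties}, J. Reine Angew. Math. 790 (2022).

\bibitem[Bi19]{Bir19} C.~Birkar, \emph{Anti-pluricanonical systems on Fano varieties}, Ann. of Math. 190 (2019).

\bibitem[Bi23]{Bir23} C.~Birkar, \emph{Geometry of polarised varieties}, Publ. Math. IH\'ES 137 (2023).

\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

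\bibitem[BDS]{BDCS} C.~Birkar, G.~Di Cerbo and R.~Svaldi, \emph{Boundedness of elliptic Calabi--Yau varieties with a rational section}, J. Differential Geom. 128 (2024).

\bibitem[Bo]{Bor} A.~Borel, \emph{Some metric properties of arithmetic quotients of symmetric spaces and an extension theorem}, J. Differential Geom. 6 (1972).

\bibitem[Ch]{Cha} F.~Charles, \emph{Birational boundedness for holomorphic symplectic varieties, Zarhin's trick for K3 surfaces, and the Tate conjecture}, Ann. of Math. 184 (2016).

\bibitem[CZ]{CZ} D.~Cox and S.~Zucker, \emph{Intersection numbers of sections of elliptic surfaces}, Invent. Math. 53 (1979).

\bibitem[De71]{Del71} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).

\bibitem[De87]{Del87} P.~Deligne, \emph{Un th\'eor\`eme de finitude pour la monodromie}, Progr. Math. 67 (1987).

\bibitem[DG]{DG} I.~Dolgachev and M.~Gross, \emph{Elliptic threefolds I: Ogg--Shafarevich theory}, J. Algebraic Geom. 3 (1994).

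\bibitem[EFGMS]{EFGMS} P.~Engel, S.~Filipazzi, F.~Greer, M.~Mauri and R.~Svaldi, \emph{Boundedness of some fibered $K$-trivial varieties}, arXiv:2507.00973.

\bibitem[FWZ]{FWZ} J.~Fu, S.~Wang and Z.~Zheng, \emph{A linear bound for the second Betti number of hyperk\"ahler manifolds}, arXiv:2611.39840.

\bibitem[Fu]{Fuj} O.~Fujino, \emph{A canonical bundle formula for certain algebraic fiber spaces and its applications}, Nagoya Math. J. 172 (2003).

\bibitem[GM]{GM} M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[GHS]{GHS} T.~Graber, J.~Harris and J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003).

\bibitem[Gr]{Gro} M.~Gross, \emph{A finiteness theorem for elliptic Calabi--Yau threefolds}, Duke Math. J. 74 (1994).

\bibitem[Hu]{Huy} D.~Huybrechts, \emph{Finiteness results for compact hyperk\"ahler manifolds}, J. Reine Angew. Math. 558 (2003).

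\bibitem[JJZ]{JJZ} X.~Jiang, J.~Jiao and M.~Zhu, \emph{Boundedness of polarized log Calabi--Yau fibrations with bounded bases}, arXiv:2504.05243.

\bibitem[Ji]{Jia} J.~Jiao, \emph{Boundedness of polarized log Calabi--Yau fibrations}, arXiv:2202.07238.

\bibitem[Ko]{Kol} J.~Koll\'ar, \emph{Effective base point freeness}, Math. Ann. 296 (1993).

\bibitem[KL]{KL} J.~Koll\'ar and M.~Larsen, \emph{Quotients of Calabi--Yau varieties}, Progr. Math. 270 (2009).

\bibitem[KM92]{KM92} J.~Koll\'ar and S.~Mori, \emph{Classification of three-dimensional flips}, J. Amer. Math. Soc. 5 (1992).

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[LMP]{LMP} C.~Lehn, G.~Mongardi and G.~Pacienza, \emph{The Morrison--Kawamata cone conjecture for singular symplectic varieties}, Selecta Math. 30 (2024).

\bibitem[Mar]{Mar} E.~Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, Springer Proc. Math. 8 (2011).

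\bibitem[Mat]{Mat} D.~Matsushita, \emph{On fibre space structures of a projective irreducible symplectic manifold}, Topology 38 (1999).

\bibitem[Na]{Nam} Y.~Namikawa, \emph{On deformations of $\bQ$-factorial symplectic varieties}, J. Reine Angew. Math. 599 (2006).

\bibitem[OS]{OS} M.~Orr and A.~Skorobogatov, \emph{Finiteness theorems for K3 surfaces and abelian varieties of CM type}, Compos. Math. 154 (2018).

\bibitem[PeS]{PS} C.~Peters and M.~Saito, \emph{Lowest weights in cohomology of variations of Hodge structure}, Nagoya Math. J. 206 (2012).

\bibitem[Sa]{Saw} J.~Sawon, \emph{A finiteness theorem for Lagrangian fibrations}, J. Algebraic Geom. 25 (2016).

\bibitem[Sc]{Sch} M.~Schwald, \emph{Fujiki relations and fibrations of irreducible symplectic varieties}, \'Epijournal G\'eom. Alg\'ebrique 4 (2020).

\bibitem[Ve]{Ver} J.-L.~Verdier, \emph{Stratifications de Whitney et th\'eor\`eme de Bertini--Sard}, Invent. Math. 36 (1976).

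\bibitem[Za]{Zar} Yu.~Zarhin, \emph{A finiteness theorem for unpolarized Abelian varieties over number fields with prescribed places of bad reduction}, Invent. Math. 79 (1985).

\bibitem[Zha]{Zha} Q.~Zhang, \emph{Rational connectedness of log $\bQ$-Fano varieties}, J. Reine Angew. Math. 590 (2006).

\bibitem[Zhu]{Zhu} H.~Zhu, \emph{Boundedness of polarized log Calabi--Yau fibrations}, arXiv:2610.13178.

\bibitem[Zu]{Zuc} S.~Zucker, \emph{Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric}, Ann. of Math. 109 (1979).

\end{thebibliography}

\end{document}
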